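# The Threshold for Finite Valence of Analytic and Harmonic Mappings under Schwarzian Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a continuous nonincreasing function $\varepsilon\ge0$, the bound $(1-|z|^2)^2|\mathcal Sf(z)|\le 2+2\varepsilon(|z|)$ is shown to force finite valence in the unit disk if and only if $\varepsilon(r)=O(e^{-c/(1-r)})$ for some $c>0$. This answers a question of Chuaqui and Stowe in the negative. It also decides, for every Nehari function $p$ and every constant $C$, whether $|\mathcal Sf|\le Cp$ implies finite valence. The same threshold holds for Weierstrass–Enneper lifts of harmonic mappings, with a bound on the valence of the sharp order.

## §1. Introduction.

A locally univalent analytic function $f$ has the *Schwarzian derivative*
$$
\mathcal Sf=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2 .
$$
This expression vanishes precisely for Möbius transformations, and it obeys the chain rule $\mathcal S(f\circ g)=(\mathcal Sf\circ g)\,g'^2+\mathcal Sg$. When $\mathcal Sf=2\varphi$, the function $f$ is a quotient of two solutions of $u''+\varphi u=0$, so the points where $f$ takes a given value are the zeros of one solution. The *valence* of $f$ is the supremum, over all values, of the number of such points.

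Nehari [13] proved that $f$ is univalent in the unit disk $\mathbb D$ when $|\mathcal Sf(z)|\le2(1-|z|^2)^{-2}$, and Hille [10] showed that any larger constant permits infinite valence. Later Nehari [14] replaced $(1-x^2)^{-2}$ by any *Nehari function*. This is an even, positive, continuous function $p$ on $(-1,1)$ for which $(1-x^2)^2p(x)$ is nonincreasing on $[0,1)$ and nontrivial solutions of $u''+pu=0$ vanish at most once. Put
$$
\mu=\lim_{x\to1}(1-x^2)^2p(x).
$$
Chuaqui, Duren, and Osgood [4] showed that the inequality $|\mathcal Sf(z)|\le Cp(|z|)$ bounds the valence whenever $C\mu<2$. They proved the same for the lifts of harmonic mappings to minimal surfaces.

The critical case $C\mu=2$ leads to the condition
$$
(1-|z|^2)^2|\mathcal Sf(z)|\le 2+2\varepsilon(|z|),\qquad z\in\mathbb D, \tag{1}
$$
where $\varepsilon(r)$ decreases to $0$. Chuaqui and Stowe [6, p. 564] asked whether (1) implies finite valence when $\varepsilon(r)=C(1-r)$. Gröhn and Rättyä [9] found strong restrictions on the distribution of preimages under that hypothesis, but the question is recorded as open there and in [11].

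In this paper we find all nonincreasing $\varepsilon$ for which (1) implies finite valence. The threshold is not a power of $1-r$ but the exponential $e^{-c/(1-r)}$. Section 2 states the result and constructs the functions of infinite valence. Section 3 proves the positive half, directly for harmonic lifts. Section 4 contains examples of sharpness, and Section 5 treats functions with poles. The letter $A$ denotes absolute constants, not always the same.

## §2. Valence of analytic functions.

Write $\Lambda f(z)=(1-|z|^2)^2|\mathcal Sf(z)|$. The following two theorems mark the known limits on either side of the problem.

**Theorem A** (B. Schwarz [16]). *If $\Lambda f\le2$ in some annulus $R<|z|<1$, then $f$ takes each value only finitely often.*

**Theorem B** (Chuaqui and Stowe [6, Theorem 5]). *Let $\varepsilon\geq 0$ be continuous, with $\varepsilon(r)/(1-r)\to\infty$ as $r\to1$. Then there is an analytic function $\varphi$ with $(1-|z|^2)^2|\varphi(z)|\le1+\varepsilon(|z|)$ for which some nontrivial solution of $u''+\varphi u=0$ has infinitely many zeros in $\mathbb D$.*

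Our first theorem closes the gap between them.

**Theorem 1.** *Let $\varepsilon:[0,1)\to[0,\infty)$ be continuous and nonincreasing. With the convention $\log(1/0)=\infty$, let*
$$
\lambda=\liminf_{r\to1}\,(1-r)\log\frac1{\varepsilon(r)} .
$$

*(a) If $\lambda>0$, the locally univalent analytic functions satisfying (1) have valence bounded by a number that depends only on $\varepsilon$.*

*(b) If $\lambda=0$, some locally univalent analytic function satisfies (1), is continuous in $\overline{\mathbb D}$, and has infinitely many zeros in $\mathbb D$.*

**Corollary 1.** *Let $p$ be a Nehari function and let $C>0$. The inequality $|\mathcal Sf(z)|\le Cp(|z|)$ implies finite valence if and only if either $C\mu<2$, or*
$$
C\mu=2\quad\text{and}\quad(1-x^2)^2p(x)-\mu=O\big(e^{-c/(1-x)}\big)\ \text{ as }x\to1,\ \text{ for some }c>0 .
$$
*In these cases the valence has a bound depending only on $C$ and $p$.*

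The corollary is the case $\varepsilon(r)=\max\{0,\frac C2(1-r^2)^2p(r)-1\}$ of the theorem. Both outcomes occur when $C\mu=2$. The Nehari functions $p(x)=t(1-(t-1)x^2)(1-x^2)^{-2}$ of [4], with $1<t<2$, admit infinite valence at the critical constant. On the other hand, for $0<\mu<1$ the function
$$
p(x)=\big(\mu+(1-\mu)e^{-x^2/(1-x^2)}\big)(1-x^2)^{-2}
$$
is a Nehari function by Sturm comparison, and it gives bounded valence.

Part (b) applies to $\varepsilon(r)=C(1-r)$ for every $C>0$, so the question of Chuaqui and Stowe has a negative answer. It applies even to $\varepsilon(r)=\exp(-(1-r)^{-1/2})$.

Part (a) will follow from Theorem 2. To prove (b), we repeatedly make a function overlap itself in a small region at the boundary. The following lemma supplies the overlap.

**Lemma 1.** *There are absolute constants $a,\delta_0\in(0,1)$ and $A_0$ with the following property. For $0<\delta\le\delta_0$ there is a function $m$, analytic and locally univalent in the closed half-plane $\operatorname{Re}\xi\ge0$ and with a simple pole at $\infty$, such that:*

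*(i) $\operatorname{Re}m>0$ and $|m(\xi)-\xi|\le A_0$;*

*(ii) $m(\xi')=m(\xi'')$ for two points of modulus at most $2$ with $\operatorname{Re}\xi'=0<\operatorname{Re}\xi''$;*

*(iii) $(2\operatorname{Re}\xi)^2|\mathcal Sm(\xi)|\le1$ for $|\xi|\ge5$;*

*(iv) for $|\xi|\le5$, the quantity $(2\operatorname{Re}\xi)^2\big(|\mathcal Sm|+2^{-7}\delta|m'|^2\big)$ is at most $2+A_0\delta$, and it is at most $2$ where $\operatorname{Re}\xi<a$.*

*Proof.* Let $w=t+i\tau$ and $w_0=i\pi/4$. The function $\xi(w)=-i\coth(w-w_0)$ maps the strip $|\tau|<\pi/4$ conformally onto the right half-plane and has Schwarzian $-2$. It satisfies
$$
2\operatorname{Re}\xi\,\Big|\frac{dw}{d\xi}\Big|=\frac{2\operatorname{Re}\xi}{|1+\xi^2|}=\cos2\tau .
$$
On the real axis, $|\xi|=1$ and $\operatorname{Re}\xi=\operatorname{sech}2t$. In the closed strip consider the equation
$$
u''+\delta Pu=0,\qquad P(w)=\frac1{(w^2+1)^2}-\frac2{(w^2+4)^2}.
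$$
Here $\int_0^\infty P\,dt=3\pi/16>0$, while $P(w)\sim-w^{-4}$ at infinity.

Let $w_*$ be $0$ or $w_0$, and suppose $|u(w_*)|+|u'(w_*)|=1$. Then
$$
u(w)-u(w_*)-u'(w_*)(w-w_*)=-\delta\int_{w_*}^w(w-\zeta)P(\zeta)u(\zeta)\,d\zeta .
$$
The integrals of $(1+|\zeta|)|P(\zeta)|$ over segments of the strip are bounded. For small $\delta$, successive approximation therefore gives $|u(w)|\le2(1+|w-w_*|)$, and hence
$$
|u(w)-u(w_*)-u'(w_*)(w-w_*)|\le A\delta\min\{|w-w_*|,|w-w_*|^2\}. \tag{2}
$$

Let $u_0,u_1$ be the solutions with initial data $(1,0)$ and $(0,1)$ at $w_0$. By (2),
$$
|u_1|^2\ge\tfrac12|w-w_0|^2,\qquad \frac{u_0}{u_1}=\frac1{w-w_0}+O(\delta).
$$
Define $m_0(\xi(w))=-iu_0(w)/u_1(w)$. This function is analytic and locally univalent in the open half-plane and has a simple pole at $\infty$. Since $\coth(w-w_0)-(w-w_0)^{-1}$ is bounded in the strip, $|m_0(\xi)-\xi|\le A$. The chain rule gives
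$$
(2\operatorname{Re}\xi)^2|\mathcal Sm_0|=2|1+\delta P|\cos^22\tau,\qquad 2\operatorname{Re}\xi\,|m_0'|=|u_1|^{-2}\cos2\tau .
$$
If $|\xi|\ge4$, then $\cos2\tau\le8/15$, so the first expression is at most $1$.

Choose $t_0\ge2$ so that $\operatorname{Re}P\le-\frac12|w|^{-4}$ and $|P|\le2|w|^{-4}$ for $|t|\ge t_0$. For such $t$ and small $\delta$,
$$
|1+\delta P|\le1+\delta\operatorname{Re}P+\tfrac12\delta^2|P|^2\le1-\tfrac14\delta|w|^{-4},\qquad |u_1|^{-4}\le64|w|^{-4}.
$$
Thus $2|1+\delta P|+2^{-7}\delta|u_1|^{-4}\le2$ when $|t|\ge t_0$. When $|t|\le t_0$ and $|\xi|\le6$, the same sum is at most $2+A\delta$. Also $\cos^22\tau\le\frac12$ when $|\tau|\ge\pi/8$.

It follows that, for $|\xi|\le6$, the quantity in (iv) formed with $m_0$ is at most $2+A\delta$. It is at most $2$ outside the image of the rectangle $|t|\le t_0$, $|\tau|\le\pi/8$. Fix $a<1$ so that this image lies in $\operatorname{Re}\xi\ge2a$.

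Next let $v,\tilde v$ be the solutions with data $(1,0)$ and $(0,1)$ at the origin. They are real on the real axis, and $v$ is even. By (2),
$$
\lim_{t\to+\infty}v'(t)=-\delta\int_0^\infty Pv\,dt=-\delta\Big(\frac{3\pi}{16}+O(\delta)\Big)<0 .
$$
So $v$ vanishes at two points $\pm t_*$, and $t_*\ge1/(A\delta)$ by (2). The quotient $v/\tilde v$ decreases near both points. It therefore takes equal values at some points $t_1$ and $t_2$ slightly to the right of $-t_*$ and $t_*$. Since $u_0/u_1$ is a Möbius transformation of $v/\tilde v$, we have $m_0(\xi(t_1))=m_0(\xi(t_2))$, with $|t_1|<t_2$.

Put $b=\operatorname{Re}\xi(t_2)$, which is less than $a$ when $\delta$ is small. Then $m(\xi)=m_0(\xi+b)+A$, with $A$ large enough, has all the stated properties, with $\xi'=\xi(t_2)-b$ and $\xi''=\xi(t_1)-b$. ∎

*Proof of Theorem 1(b).* Since $\lambda=0$, the function $\varepsilon$ is positive. Call $f$ *admissible* if it is analytic and locally univalent on $\overline{\mathbb D}$, vanishes at some point of the unit circle, and satisfies $\Lambda f(z)<2+2\varepsilon(|z|)$ in $\mathbb D$. For example, $z-1$ is admissible.

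We claim that an admissible $f$ with at least $n$ zeros in $\mathbb D$ is a uniform limit of admissible functions with at least $n+1$ zeros in $\mathbb D$. After a rotation we may assume $f(1)=0$. For small $s>0$ put
$$
\delta=\min\{\delta_0,\ \varepsilon(1-as)/A_0\}.
$$
Because $\lambda=0$, we can let $s\to0$ through a sequence along which
$$
s\log(1/\delta)\to0. \tag{3}
$$
With $T(z)=(1-z)/(1+z)$ and $m$ as in Lemma 1, define
$$
g_s(z)=T\big(s\,m(T(z)/s)\big).
$$
This function is analytic and locally univalent on $\overline{\mathbb D}$, and it maps $\mathbb D$ into itself. Since $T$ is an involution and $|T'|\le2$ in the right half-plane, $|g_s(z)-z|\le2A_0s$.

Before composing with $g_s$, we damp the Schwarzian of $f$ near $1$. Let
$$
\chi(z)=\Big(\frac{1-z}{1-z+\beta s}\Big)^N,\qquad\beta=4(5+A_0),\quad N=\lceil\log_2(1/\delta)\rceil .
$$
On $\overline{\mathbb D}$ we have $|\chi|\le1$, and $|\chi|\le\delta$ where $|1-z|\le\beta s/2$. By (3), $\chi\to1$ uniformly outside every neighborhood of $1$.

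Write $f=v_1/v_2$, where $v_2=(f')^{-1/2}$ and both functions solve $v''+\frac12(\mathcal Sf)v=0$. Let $F$ be the quotient of the solutions of $v''+\frac12\chi(\mathcal Sf)v=0$ that have the same initial data at $0$. The integral of $|\chi-1|$ along a radius tends to $0$, uniformly over all radii. By Gronwall's inequality, the new solutions converge uniformly on $\overline{\mathbb D}$ to $v_1$ and $v_2$. Since $v_2$ has no zeros there, $F$ is analytic and locally univalent on $\overline{\mathbb D}$ for small $s$. Moreover $\mathcal SF=\chi\,\mathcal Sf$, and $F\to f$ uniformly.

Set $z'=T(s\xi')$, $z''=T(s\xi'')$, and
$$
f^*=F\circ g_s-F(g_s(z')).
$$
Both $z'$ and $z''$ tend to $1$, so $f^*\to f$ uniformly. The function $f^*$ vanishes at $z'\in\partial\mathbb D$ and at $z''\in\mathbb D$. By Hurwitz's theorem it also vanishes near each of the $n$ given zeros of $f$.

It remains to estimate $\Lambda f^*$. With $\xi=T(z)/s$, the chain rule gives
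$$
\Lambda f^*(z)\le(2\operatorname{Re}\xi)^2|\mathcal Sm(\xi)|+(1-|z|^2)^2|g_s'(z)|^2\,|\chi(g_s(z))|\,|\mathcal Sf(g_s(z))| . \tag{4}
$$
Choose $\rho<1$ so that $\Lambda f\le1$ for $|z|\ge\rho$. For small $s$ there are three cases.

If $|z|\le(1+\rho)/2$, the required strict inequality holds because $\Lambda f^*\to\Lambda f$ uniformly on this disk.

If $|z|>(1+\rho)/2$ and $|\xi|\ge5$, then (4), property (iii), and the Schwarz–Pick lemma give $\Lambda f^*(z)\le1+\Lambda f(g_s(z))\le2$.

If $|\xi|\le5$, then $|1-g_s(z)|\le\beta s/2$, so $|\chi(g_s(z))|\le\delta$. Also
$$
(1-|z|^2)|g_s'(z)|\le2s\,(2\operatorname{Re}\xi)\,|m'(\xi)| .
$$
As soon as $4s^2\max|\mathcal Sf|\le2^{-7}$, the right side of (4) is at most the quantity in (iv). Thus $\Lambda f^*(z)\le2$ if $\operatorname{Re}\xi<a$. If $\operatorname{Re}\xi\ge a$, then $1-|z|\ge2as/(1+5s)^2\ge as$, and
$$
\Lambda f^*(z)\le2+A_0\delta\le2+\varepsilon(1-as)\le2+\varepsilon(|z|).
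$$
This proves the claim.

Now choose admissible functions $f_1,f_2,\dots$ inductively, $f_n$ having at least $n$ zeros in $\mathbb D$. By Rouché's theorem there is $\eta_n>0$ such that every analytic function uniformly within $\eta_n$ of $f_n$ is nonconstant and has at least $n$ zeros. We require that
$$
\sup|f_{n+1}-f_n|\le2^{-n-1}\min\{\eta_1,\dots,\eta_n\}.
$$
The uniform limit is nonconstant and has infinitely many zeros. It is locally univalent by Hurwitz's theorem, and it satisfies (1). ∎

## §3. Valence of harmonic lifts.

Throughout this section, $f=h+\overline g$ is harmonic, $e^\sigma=|h'|+|g'|$ has no zeros, and $g'/h'$ is the square of a meromorphic function. We may then write $h'=\psi_1^2$ and $g'=\psi_2^2$ with $\psi_1,\psi_2$ analytic. Put $\psi=(\psi_1,\psi_2)$, so that $|\psi|^2=e^\sigma$. The *Weierstrass–Enneper lift*
$$
\widetilde f=(\operatorname{Re}f,\ \operatorname{Im}f,\ W),\qquad W=2\operatorname{Im}\int\psi_1\psi_2\,dz,
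$$
is a conformal minimal immersion with metric $e^\sigma|dz|$. Its Gauss curvature $K\le0$ satisfies $e^{2\sigma}|K|=\Delta\sigma$.

The Schwarzian of $f$, introduced in [2], is $\mathcal Sf=2(\sigma_{zz}-\sigma_z^2)$. It obeys the usual chain rule under analytic changes of variable. We extend our notation by setting
$$
\Lambda f(z)=(1-|z|^2)^2\big(|\mathcal Sf(z)|+e^{2\sigma(z)}|K(\widetilde f(z))|\big).
$$
Analytic functions are the case $\psi_2=0$. The known result is the following.

**Theorem C** (Chuaqui, Duren, and Osgood [4]). *If $|\mathcal Sf|+e^{2\sigma}|K|\le Cp(|z|)$ for a Nehari function $p$ with $C\mu<2$, then the valence of $\widetilde f$ has a bound independent of $f$.*

We prove a stronger statement, which assumes nothing away from the boundary.

**Theorem 2.** *There are absolute constants $\kappa>0$ and $A$ with the following property. Suppose that $0<c\le1$ and*
$$
\Lambda f(z)\le2+2e^{-c/(1-|z|)},\qquad1-c<|z|<1. \tag{5}
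$$
*Then $\widetilde f$ takes no value more than twice in any set $\{z\in\mathbb D:|z-e^{i\theta}|<\kappa c\}$, and its valence in $\mathbb D$ is at most $A/c$.*

If $\lambda>0$ in Theorem 1, then $\Lambda f\le2+2\varepsilon(|z|)$ implies (5) for some $c$ depending only on $\varepsilon$. Hence Theorem 2 contains Theorem 1(a). It also shows that *Theorem 1 and Corollary 1 hold for harmonic lifts*, with $|\mathcal Sf|+e^{2\sigma}|K|$ in place of $|\mathcal Sf|$.

The choice $c=\frac12(2/C)^{1/(2-\alpha)}$ gives the following estimate.

**Corollary 2.** *If $0\le\alpha<2$, $C\ge2$, and $|\mathcal Sf|+e^{2\sigma}|K|\le C(1-|z|^2)^{-\alpha}$ in $\mathbb D$, then $\widetilde f$ has valence at most $AC^{1/(2-\alpha)}$.*

For $\alpha=0$ and $\alpha=1$ this improves the bounds $O(C)$ and $O(C\log C)$ of [5] to $O(\sqrt C)$ and $O(C)$. Quantitative bounds for the equation $u''+\varphi u=0$ were obtained in [6], and the novelty claimed for Corollary 2 concerns harmonic lifts. The orders of magnitude are shown to be sharp in §4. We do not determine the best constants; in particular, $\kappa$ comes from a compactness argument.

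The proof of Theorem 2 rests on three lemmas. For analytic functions, the first is a local form of an estimate of Pommerenke [15, p. 133].

**Lemma 2.** *If (5) holds, then $|\nabla\sigma(z)|\le6/(1-|z|)$ whenever $1-|z|\le c/2$.*

*Proof.* Let $d<1-|z_0|\le c/2$, and put $\rho(z)=(d^2-|z-z_0|^2)/d$ on the disk $|z-z_0|\le d$. There $|\nabla\rho|\le2$ and, by the Schwarz–Pick lemma, $\rho\le1-|z|^2$. Hence $\rho^2|\mathcal Sf|\le3$.

Let $M$ be the maximum of $\rho|\nabla\sigma|$, and suppose $M>0$. At a point where it is attained, let $\nu$ be the unit complex number in the direction of $\nabla\sigma$. Since $\sigma_{z\bar z}\ge0$,
$$
\partial_\nu|\nabla\sigma|=2\operatorname{Re}(\sigma_{zz}\nu^2)+2\sigma_{z\bar z}\ge\tfrac12|\nabla\sigma|^2-|\mathcal Sf| .
$$
At the same point $\rho\,\partial_\nu|\nabla\sigma|\le2|\nabla\sigma|$. Thus $\frac12M^2-3\le2M$, and so $M<6$. Evaluate at $z_0$ and let $d\to1-|z_0|$. ∎

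For points $\alpha_1,\alpha_2$ of the plane, write
$$
B_{\alpha_1\alpha_2}(z)=\frac{(\alpha_1-\alpha_2)^2}{4(z-\alpha_1)^2(z-\alpha_2)^2}.
$$
If the points are distinct, this is half the Schwarzian of $G=\frac12\log\frac{z-\alpha_1}{z-\alpha_2}+\text{const}$. The equation
$$
u''+B_{\alpha_1\alpha_2}u=0 \tag{6}
$$
then has the solutions $(G')^{-1/2}$ and $G\,(G')^{-1/2}$. If $|\alpha_1|=|\alpha_2|=1$, Möbius invariance gives $|B_{\alpha_1\alpha_2}(z)|\le(1-|z|^2)^{-2}$ in $\mathbb D$.

The next lemma says that a double point near the boundary forces $\psi$ to be extremely close to a rational expression in the solutions of (6). It is a quantitative relative of the theorem of Gehring and Pommerenke [8] that singles out the logarithm in Nehari's class. The proof combines Nehari's integration along a geodesic with the standard quaternionic form of the Weierstrass representation (see [12]). The identity (9) below takes the place of the estimate for Ahlfors' Schwarzian used in [3, Lemma 1].

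**Lemma 3.** *Suppose that (5) holds and $\widetilde f(z_1)=\widetilde f(z_2)$, where $z_1\ne z_2$. Let $\Gamma$ be the hyperbolic line through these points, with endpoints $\alpha_1$ beyond $z_1$ and $\alpha_2$ beyond $z_2$. Let $z_*$ be the point of the hyperbolic segment from $z_1$ to $z_2$ nearest the origin. Put $y=1-|z_*|$ and $\delta=e^{-c/(2y)}$. If $y/c$ is less than a certain absolute constant, then:*

*(i) $\Gamma$ has Euclidean length at most $4y$, $|\alpha_1-\alpha_2|\ge2y$, and $|z_k-\alpha_k|\le16\delta y$ for $k=1,2$.*

*(ii) There are a quadratic form $Q$ in two independent solutions of (6), with $Q(z_*)\neq0$, and a pair $\ell=(\ell_1,\ell_2)$ of solutions, such that*
$$
|Q\psi-\ell|\le A\sqrt\delta\,|Q(z_*)|\,|\psi(z_*)|
$$
*on an arc $J\subset\Gamma$ joining $z_*$ to the circle $|z-z_*|=y/2$.*

*Proof.* Parametrize $\Gamma$ by
$$
\gamma(t)=\frac{z_*+e^{i\theta}\tanh t}{1+\overline{z_*}e^{i\theta}\tanh t},\qquad\gamma(t_k)=z_k,\quad t_1\le0\le t_2 .
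$$
This function extends to a conformal map of the strip $|\operatorname{Im}t|<\pi/4$ onto $\mathbb D$, with $\mathcal S\gamma=-2$. The choice of $z_*$ implies $t\operatorname{Re}(\overline{z_*}e^{i\theta})\ge0$ on $[t_1,t_2]$. On that interval, therefore,
$$
|\gamma'(t)|=1-|\gamma(t)|^2=\frac{(1-|z_*|^2)\operatorname{sech}^2t}{|1+\overline{z_*}e^{i\theta}\tanh t|^2}\le2y\operatorname{sech}^2t. \tag{7}
$$

Let $\hat f=f\circ\gamma$, with associated quantities $\hat\sigma$ and $\hat\psi=(\psi\circ\gamma)\sqrt{\gamma'}$. Multiplying $f$ by a positive constant, we may assume $|\hat\psi(0)|=1$. By the chain rule, (5), and (7), on $[t_1,t_2]$ we have
$$
P:=\tfrac12\big(\operatorname{Re}\mathcal S\hat f+\Delta\hat\sigma\big)\le\tfrac12\Lambda f(\gamma(t))-1\le\exp\Big(-\frac{c(1+t^2)}{2y}\Big)=:E(t).
$$
If $y\le c/10$, then
$$
\int_{-\infty}^\infty(1+|t|)E(t)\,dt\le\delta\big(\sqrt{\pi/5}+\tfrac15\big)\le\delta. \tag{8}
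$$

*An energy identity.* Regard $\hat\psi$ as the quaternion $\hat\psi_1+\hat\psi_2\mathbf j$, and put $\mathbf k=i\mathbf j$. Represent the lift of $\hat f$ by the imaginary quaternion $X=(W\circ\gamma)\,i+\overline{\hat f}\,\mathbf j$, translated so that $X(t_1)=X(t_2)=0$. Direct multiplication shows that along the real axis
$$
X'=\overline{\hat\psi}\,\mathbf j\,\hat\psi,\qquad\hat\psi'=(\hat\sigma_z+\eta\mathbf j)\hat\psi,\qquad\eta=e^{-\hat\sigma}(\hat\psi_1\hat\psi_2'-\hat\psi_1'\hat\psi_2).
$$
Here $\hat\sigma_z$ is the complex derivative in the strip, and $\hat\sigma_{z\bar z}=|\eta|^2$.

Write $\eta=\eta_1+i\eta_2$ and $\omega=\hat\sigma_z+\eta_2\mathbf k$. Then $\hat\psi'=(\omega+\eta_1\mathbf j)\hat\psi$ and $\overline\omega\,\mathbf j=\mathbf j\,\omega$. Define
$$
U=\hat\psi^{-1},\qquad V=XU,\qquad Y=\overline{\hat\psi}\,\mathbf j,\qquad Z=Y-V\omega .
$$
Differentiation gives, in turn,
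$$
V'=Z-\eta_1V\mathbf j,\qquad Y'=Y\omega-\eta_1Y\mathbf j,
$$
$$
Z'=-\eta_1Z\mathbf j-V\big(\omega'-\omega^2+\eta_1(\omega\mathbf j-\mathbf j\omega)\big).
$$
The commutator has real part zero, and
$$
\operatorname{Re}(\omega'-\omega^2)=\tfrac12\operatorname{Re}\mathcal S\hat f+|\eta|^2+\eta_2^2=P-\eta_1^2 .
$$
Right multiplication by $\mathbf j$ is skew-symmetric for the Euclidean inner product. Consequently
$$
\langle V,Z\rangle'=|Z|^2+\eta_1^2|V|^2-P|V|^2. \tag{9}
$$
Now $V$ vanishes at $t_1$ and $t_2$, and $|V'|^2\le2(|Z|^2+\eta_1^2|V|^2)$. Integration of (9) yields
$$
\mathcal E:=\int_{t_1}^{t_2}|V'|^2dt\le2\int_{t_1}^{t_2}E|V|^2dt. \tag{10}
$$

*Proof of (i).* Since $|V(t)|^2\le2|V(0)|^2+2|t|\mathcal E$, the inequalities (8) and (10) give $\mathcal E\le4\delta(|V(0)|^2+\mathcal E)$. Hence $\mathcal E\le8\delta|V(0)|^2$ when $\delta\le1/8$. As $V$ is not identically zero, $V(0)\ne0$. From $|V(0)|^2\le|t_k|\mathcal E$ we obtain $|t_k|\ge1/(8\delta)$. Moreover,
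$$
|V(t)-V(0)|\le\int_0^1|V'|\le\sqrt{8\delta}\,|V(0)|,\qquad0\le t\le1. \tag{11}
$$

In particular $t_1<0<t_2$. Thus $\operatorname{Re}(\overline{z_*}e^{i\theta})=0$, and (7) holds for all real $t$. Integrating it, we find that $\Gamma$ has length at most $4y$ and that $|z_k-\alpha_k|\le4ye^{-2|t_k|}\le16\delta y$. The formula for $\gamma$ also gives $|\alpha_1-\alpha_2|\ge2y$ and $|\gamma(1)-z_*|\ge y\tanh1>y/2$. This proves (i), and it shows that $\gamma([0,1])$ contains an arc $J$ of the required kind.

*Proof of (ii).* On $[0,1]$ the derivative $|\gamma'|$ is comparable to $y$, and $|\sigma\circ\gamma-\sigma(z_*)|\le12$ by Lemma 2. Hence $|U|$ and $|\hat\psi|$ are bounded there by an absolute constant.

We have $V'=Y+XU'$ and, because $X$ is imaginary, $X^{-1}Y=-\overline V^{\,-1}\mathbf j$. Therefore
$$
U'=X^{-1}V'+\overline V^{\,-1}\mathbf j,\qquad|X^{-1}|=|U|/|V| .
$$
Put $L(t)=U(0)+t\,\overline{V(0)}^{\,-1}\mathbf j$. Integrating and using (11), we get
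$$
|U(t)-L(t)|\le A\sqrt\delta\,\big(1+|V(0)|^{-1}\big),\qquad0\le t\le1 .
$$
For small $\delta$, the case $t=1$ shows that $|V(0)|^{-1}\le A$. It follows that
$$
\big|\,|L|^2\hat\psi-\overline L\,\big|=\big|\overline L(L-U)\hat\psi\big|\le A\sqrt\delta,\qquad0\le t\le1. \tag{12}
$$
Here $|L|^2=q(t)$ is a polynomial of degree at most $2$ with $q(0)=1$. Also $\overline L=l_1(t)+l_2(t)\mathbf j$, where $l_1,l_2$ are complex polynomials of degree at most $1$.

Let $G=\gamma^{-1}$ and $u=(G')^{-1/2}=\sqrt{\gamma'}\circ G$. Then $u$ and $Gu$ solve (6). Set $Q=q(G)u^2$ and $\ell_k=l_k(G)u$, and multiply (12) by $|u|$. On $J$ the function $|u|$ is comparable to $|u(z_*)|$, which equals $|Q(z_*)||\psi(z_*)|$ by our normalization. This proves (ii). ∎

The last lemma carries smallness from a short arc near the boundary to the interior. The factor $1-x$ in its exponent is the source of the threshold.

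**Lemma 4.** *Let $F$ be analytic in $\mathbb D$, with $|F(\zeta)|\le(1-|\zeta|)^{-5}$. Let $0\le x<1$ and $L>0$. If $|F|\le e^{-L}$ on an arc joining $x$ to the circle $|\zeta-x|=(1-x)/2$, then*
$$
|F(\zeta)|\le24^5e^{-L(1-x)/50},\qquad|\zeta-\tfrac14|\le\tfrac14 .
$$

*Proof.* The disk $\Omega=\{|\zeta-\frac14|<\frac34\}$ contains the disk $|\zeta-x|<(1-x)/2$, and $1-|\zeta|\ge|1-\zeta|^2/6$ in $\Omega$. Hence $\Phi=((1-\zeta)^2/6)^5F$ satisfies $|\Phi|\le1$ in $\Omega$ and $|\Phi|\le e^{-L}$ on the arc.

We use Beurling's projection theorem [1, Chapter 3] in the following form. If an analytic function is bounded by $1$ in a disk, and by $e^{-L}$ on an arc from the center to the boundary, then it is bounded by $e^{-\theta L}$ in the concentric disk of half the radius, where $\theta=\frac2\pi\arcsin\frac13>\frac15$. Thus $|\Phi|\le e^{-L/5}$ for $|\zeta-x|\le(1-x)/4$.

Put $\zeta'=(4\zeta-1)/3$ and $x'=(4x-1)/3$. The function $\nu=(\zeta'-x')/(1-x'\zeta')$ maps $\Omega$ onto $\mathbb D$, and $|\nu|\ge1/9$ on the circle $|\zeta-x|=(1-x)/4$. The three-circles theorem in the variable $\nu$ gives
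$$
\log|\Phi|\le-\frac{L(1-|\nu|)}{5\log9}\quad\text{in }\Omega .
$$
If $|\zeta-\frac14|\le\frac14$, then $|\zeta'|\le\frac13$, and so $1-|\nu|\ge\frac14(1-x'^2)\ge\frac29(1-x)$. Since also $|1-\zeta|\ge\frac12$, the lemma follows. ∎

*Proof of Theorem 2.* Suppose the first assertion fails for every $\kappa$. Then for each $n$ there are a number $c$, a mapping $f$ satisfying (5), and three distinct points $z_1,z_2,z_3$ with the same image under $\widetilde f$, all within $c/n$ of one boundary point. We suppress the index $n$ and pass freely to subsequences.

For each pair, let $z_{kl}$ be the point $z_*$ of Lemma 3, and let $y_{kl}=1-|z_{kl}|$. A hyperbolic segment lies in the Euclidean disk that has its chord as diameter, so $y_{kl}\le2c/n$. Thus Lemma 3 applies to all three pairs when $n$ is large.

Label the points so that $s=y_{12}$ is the largest of the three numbers $y_{kl}$. Then $s/c\to0$, and $|z_1-z_2|\ge s$ for large $n$. Interchanging $z_1$ and $z_2$ if necessary, we may assume $|z_1-z_3|\ge s/2$. Rotate the disk so that $z_{23}>0$, and introduce the variable $\zeta$ by
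$$
z=1-s+s\zeta .
$$

Every compact subset of the half-plane $\Pi=\{\operatorname{Re}\zeta<1\}$ eventually lies in the rescaled disk. By Lemma 3(i), the three hyperbolic lines remain in a bounded part of the $\zeta$-plane. The points $z_1,z_2,z_3$ converge to points $p_1,p_2,p_3$ of $\partial\Pi$, with
$$
p_1\ne p_2,\qquad p_1\ne p_3 .
$$
The endpoints of the line through $z_k$ and $z_l$ converge to $p_k$ and $p_l$.

Regard $\psi$ as a function of $\zeta$, normalized so that $|\psi|=1$ at $\zeta=0$. By Lemma 2, these functions are locally bounded in $\Pi$ and satisfy $|\psi|\le(1-|\zeta|)^{-3}$ for $|\zeta|<1$. They converge locally uniformly in $\Pi$ to a limit $\psi^\infty\not\equiv0$.

Now fix one of the pairs $(k,l)=(1,2)$ and $(2,3)$. Equation (6) keeps its form in the variable $\zeta$, and its coefficient is at most $(1-|\zeta|)^{-2}$ in modulus for $|\zeta|<1$. Let $u_1,u_2$ be its solutions with data $(1,0)$ and $(0,1)$ at $\zeta=0$. Gronwall's inequality, applied to $|u|+(1-|\zeta|)|u'|$ along radii, gives $|u_1|,|u_2|\le(1-|\zeta|)^{-1}$. These solutions converge locally uniformly in $\Pi$ to solutions of $u''+B_{p_kp_l}u=0$.

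Express $Q$ and $\ell$ from Lemma 3(ii) in terms of $u_1,u_2$. Multiply them by a common factor so that the largest of their seven coefficients has modulus $1$. We may assume that the coefficients converge. Then $H=Q\psi-\ell$ converges in $\Pi$ to $H^\infty=Q^\infty\psi^\infty-\ell^\infty$. We claim that $H^\infty\equiv0$ for both pairs.

For the pair $(1,2)$, the arcs $J$ stay in a compact subset of $\Pi$ and have diameter at least $\frac12$. On them $H\to0$ uniformly. The zeros of $H^\infty$ therefore accumulate in $\Pi$.

For the pair $(2,3)$, write $y=y_{23}$. The point $z_{23}$ corresponds to $x=1-y/s\in[0,1)$, and $J$ joins $x$ to the circle $|\zeta-x|=(1-x)/2$. We have
$$
|H|\le A(1-|\zeta|)^{-5}\ \text{ for }|\zeta|<1,\qquad|H|\le Ae^{-c/(4y)}(1-x)^{-5}\ \text{ on }J .
$$
Apply Lemma 4 to the components of $H/A$, with $L=c/(4y)+5\log(1-x)$. Since
$$
L(1-x)\ge\frac c{4s}-2\to\infty,
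$$
the limit $H^\infty$ vanishes on a disk. The claim follows.

In both cases $Q^\infty\not\equiv0$, since otherwise all seven limiting coefficients would vanish. Let $\Psi$ be a component of $\psi^\infty$ that is not identically zero. The coefficient $B_{p_2p_3}$ is analytic at $p_1$, so the relation from the pair $(2,3)$ extends $\Psi$ meromorphically to a neighborhood of $p_1$. The relation from the pair $(1,2)$ says that
$$
\Psi=\sqrt{G'}\,R(G),\qquad G=\tfrac12\log\frac{\zeta-p_1}{\zeta-p_2},
$$
for some rational function $R\not\equiv0$. Hence $\log|\Psi(\zeta)|/\log|\zeta-p_1|\to-\frac12$ as $\zeta\to p_1$ in $\Pi$. For a meromorphic function this limit must be an integer. The contradiction proves the first assertion, and we may take $\kappa\le1$.

To bound the valence, fix a point of space and let $X$ be $\widetilde f$ minus that point. The zeros of $X$ are isolated. Choose $r$ with $\kappa c/4\le1-r\le\kappa c/2$ so that $X\ne0$ on $|z|=r$. The annulus $r<|z|<1$ is covered by at most $A/c$ of the sets in the first assertion, so it contains at most $A/c$ zeros.

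The number $N$ of zeros in $|z|<r$ is at most $1/2\pi$ times the total curvature of the image of $|z|=r$. This inequality is due to Ekholm, White, and Wienholtz [7], and we recall the short argument. If $\mathbf n$ is the unit normal, then away from the zeros
$$
\Delta\log|X|=2e^{2\sigma}\langle X,\mathbf n\rangle^2/|X|^4\ge0 .
$$
At each zero, $\log|X|$ has a logarithmic singularity of mass $2\pi$.

Let $\tau$ be arclength on the image curve and $k$ its curvature. Let $\vartheta\in[0,\pi]$ be the angle between $X$ and $X_\tau$, which is a Lipschitz function. Differentiation of $\cos\vartheta=\langle X,X_\tau\rangle/|X|$ gives
$$
\frac{\sin\vartheta}{|X|}\le k-\frac{d\vartheta}{d\tau}\quad\text{almost everywhere}. \tag{13}
$$
By Green's theorem,
$$
2\pi N\le\int_{|z|=r}\partial_r\log|X|\,|dz|\le\int\frac{\sin\vartheta}{|X|}\,d\tau\le\int k\,d\tau .
$$
The geodesic curvature of the curve is $e^{-\sigma}(1/r+\sigma_r)$, and its normal curvature is at most $|K|^{1/2}$ in modulus. Lemma 2 and (5) now give
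$$
N\le1+\max_{|z|=r}\big(|\nabla\sigma|+e^\sigma|K|^{1/2}\big)\le1+\frac8{1-r}\le\frac Ac .
$$
This completes the proof. ∎

## §4. Examples.

Both conclusions of Theorem 2 are sharp already for analytic functions, the second in order of magnitude.

The word "twice" cannot be replaced by "once". Take the function $g_s$ of §2 with $\delta=\min\{\delta_0,e^{-c/(as)}/A_0\}$. For small $s$, Lemma 1 shows that $\Lambda g_s\le2$ except at points with $1-|z|\ge as$, where $\Lambda g_s\le2+A_0\delta$. So (5) holds. Since $g_s(z')=g_s(z'')$, the open mapping theorem gives pairs of distinct points of $\mathbb D$ with the same image, and these pairs tend to $1$ as $s\to0$.

The function $e^{iz/c}$ has Schwarzian $1/(2c^2)$, so it satisfies (5). It takes the value $1$ at least $1/(\pi c)-1$ times in $\mathbb D$. Thus the order $1/c$ is correct.

Finally, the exponent in Corollary 2 is sharp for every $\alpha$, even among functions without poles. The function $v(z)=(1-e^{iz})(1-\frac13e^{iz})$ solves
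$$
v''-\frac{4e^{iz}}{3-e^{iz}}\,v=0 .
$$
Hence a primitive $F$ of $v^{-2}$ is meromorphic and locally univalent for $\operatorname{Im}z>-\log3$, with simple poles at the points of $2\pi\mathbb Z$. It satisfies $|\mathcal SF(z)|\le Ae^{-\operatorname{Im}z}$ for $\operatorname{Im}z\ge-\frac12$.

The difference $F(z)-z$ is a meromorphic function of $e^{iz}$. In the upper half-plane it differs by a bounded function from a nonzero multiple of $1/(1-e^{iz})$, and this last expression has positive real part. So $F$ maps each bounded subset of the upper half-plane into some half-plane.

Fix a conformal map $\phi$ of $\mathbb D$ onto a $C^\infty$ Jordan domain in the upper half-plane whose boundary contains $[-1,1]$. By the Kellogg–Warschawski theorem, $\phi'$ and $\mathcal S\phi$ are bounded. By Harnack's inequality, $\operatorname{Im}\phi(z)\ge b(1-|z|)$ for some $b>0$.

Given $n$, the function $F(n\phi)$ omits a half-plane. By uniform continuity in the spherical metric, $F(n\phi-i\tau)$ still omits some finite value $w$ when $\tau>0$ is small enough. For such $\tau$ it also has at least $n/\pi-1$ poles in $\mathbb D$. Then
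$$
f=\frac1{F(n\phi-i\tau)-w}
$$
is analytic and locally univalent, has at least $n/\pi-1$ zeros, and satisfies
$$
|\mathcal Sf(z)|\le An^2e^{-bn(1-|z|)}+A\le A_\alpha\,n^{2-\alpha}(1-|z|^2)^{-\alpha},
$$
where $A_\alpha$ depends only on $\alpha$.

## §5. Zeros of solutions of differential equations.

The papers [6] and [9] concern the equation $u''+\varphi u=0$, whose quotients of solutions may have poles. Theorem 1(b) applies there at once, with $\varphi=\frac12\mathcal Sf$ and $u=f/\sqrt{f'}$. The positive result holds in that setting too, so the threshold is the same.

**Theorem 3.** *Let $\varphi$ be analytic in $\mathbb D$, let $0<c\le1$, and suppose that*
$$
(1-|z|^2)^2|\varphi(z)|\le1+e^{-c/(1-|z|)},\qquad1-c<|z|<1 .
$$
*Then a nontrivial solution of $u''+\varphi u=0$ has at most two zeros in each set $\{z\in\mathbb D:|z-e^{i\theta}|<\kappa c\}$, and at most $A/c$ zeros in $\mathbb D$. The constants $\kappa>0$ and $A$ are absolute.*

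*Proof.* Suppose $u(z_1)=u(z_2)=0$, and use the notation of Lemma 3. The complex-valued function $V=(u\circ\gamma)/\sqrt{\gamma'}$ satisfies
$$
V''+\big((\varphi\circ\gamma)\gamma'^2-1\big)V=0 .
$$
The real part of the coefficient is at most $E$ on $[t_1,t_2]$, so integration by parts gives (10). Lemma 3(i) and (11) follow as before. In place of Lemma 3(ii), the estimate (11) gives
$$
|u-\ell|\le A\sqrt\delta\,|u(z_*)|\quad\text{on }J,
$$
where $\ell=V(0)(G')^{-1/2}$ solves (6).

Now repeat the rescaling argument for three zeros, with $u$ in place of $\psi$ and with $Q$ a constant. Normalize $u$ by $|u|+|du/d\zeta|=1$ at $\zeta=0$. The rescaled coefficient $s^2\varphi$ is locally bounded in $\Pi$, and it is at most $2(1-|\zeta|)^{-2}$ in modulus for $|\zeta|<1$. By Gronwall's inequality, $|u|\le(1-|\zeta|)^{-2}$ there, and a subsequence converges in $\Pi$ to a function $u^\infty\not\equiv0$.

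The proof that $H^\infty\equiv0$ is unchanged. It shows that $u^\infty$ solves both limiting equations, whence $B_{p_1p_2}=B_{p_2p_3}$. This is impossible, because only the first of these functions has a pole at $p_1$. The first assertion is proved.

Choose $r$ as in the proof of Theorem 2, and put $d=1-r$. It remains to count the zeros in $|z|<r$. We do so by bounding the variation of the argument, a method used for general linear equations by Yakovenko [17].

Divide the circle $|z|=r$ into at most $A/d$ arcs of length at most $d/10$. Within distance $d/10$ of the midpoint $z_0$ of an arc, $|\varphi|\le3/d^2$. Let $v$ be the solution with data $(1,0)$ at $z_0$. The Riccati equation for $v'/v$ shows that $v\ne0$ and $|v'/v|\le1/d$ in this disk. So $\arg v$ varies by at most $A$ on the arc.

The quotient $u/v$ either is constant or has derivative $\mathrm{const}\cdot v^{-2}$. In the second case it maps the arc to a curve of total curvature at most $A$. By (13), applied to this plane curve, $\arg(u/v)$ varies by at most $\pi+A$. The argument principle now gives at most $A/d\le A/c$ zeros in $|z|<r$, after a change of the absolute constant. ∎
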